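# Exact matrix completion without a dual certificate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Candès–Recht theorem that nuclear norm minimization recovers an incoherent low-rank matrix from a random sample of its entries. The idea is to measure a possible error in the entrywise $\ell_1$ norm. The proof uses no dual certificate, no iteration, no sample splitting and no tangent-space isometry, and it quotes no concentration inequality. It gives more than the original theorem: $200\,\beta\max(\mu_0,\mu_1^2)\,nr\log n$ entries suffice with probability $1-6n^{-\beta}$.

## 1. Introduction

### 1.1 The theorem

Let $M=U\Sigma V^{\mathsf T}$ be the compact singular value decomposition (SVD) of a real $n_1\times n_2$ matrix of rank $r\ge1$. Put
$$n=\max(n_1,n_2),\quad d=\min(n_1,n_2),\quad P_U=UU^{\mathsf T},\quad P_V=VV^{\mathsf T},\quad S=UV^{\mathsf T}.$$
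The incoherence assumptions of Candès and Recht are that, for all $i,j$:

- **A0.** $(P_U)_{ii}\le\mu_0r/n_1$ and $(P_V)_{jj}\le\mu_0r/n_2$.
- **A1.** $|S_{ij}|\le\mu_1\sqrt{r/(n_1n_2)}$.

Since $\operatorname{tr}P_U=\sum S_{ij}^2=r$, we have $\mu_0,\mu_1\ge1$.

Given a set $\Omega$ of observed positions, we say that *recovery fails* if $M$ is not the unique solution of
$$\text{minimize }\|X\|_*\quad\text{subject to}\quad X_{ij}=M_{ij}\ \text{ for }(i,j)\in\Omega .$$
Here $\|X\|_*$ is the sum of the singular values of $X$.

**Theorem A** (Candès–Recht [1, Theorem 1.3]). *There are absolute constants $C,c$ with the following property. Assume A0 and A1, let $\Omega$ be a uniformly random set of $m$ positions, and let $\beta>2$. Recovery fails with probability at most $cn^{-\beta}$ if either*

1. *$m\ge C\max(\mu_1^2,\ \mu_0^{1/2}\mu_1,\ \mu_0n^{1/4})\,nr\beta\log n$, or*
2. *$r\le\mu_0^{-1}n^{1/5}$ and $m\ge C\mu_0n^{6/5}r\beta\log n$.*

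We prove the following stronger statement.

**Theorem 1.** *Assume A0 and A1, and put $\mu=\max(\mu_0,\mu_1^2)$. If $\Omega$ is a uniformly random set of $m$ positions, then*
$$\mathbb P(\text{recovery fails})\le 6n^2\exp\Big(-\frac{m}{100\,\mu nr}\Big).$$

**Theorem 1 implies Theorem A with $C=200$ and $c=6$.** If $m\ge200\mu nr\beta\log n$, the bound is at most $6n^{2-2\beta}\le6n^{-\beta}$. In case 1 the maximum is at least $\mu$. In case 2, Cauchy–Schwarz shows that A0 implies A1 with $\mu_1=\mu_0\sqrt r$, and for this choice $\mu=\mu_0^2r\le\mu_0n^{1/5}$.

### 1.2 Previous results

The table lists the main earlier bounds, for polynomially small failure probability.

| Source | Order of $m$ | Method |
|---|---|---|
| Candès–Recht [1] | as in Theorem A | Neumann series, decoupling |
| Candès–Tao [2] | $nr\log^6n$, under strong incoherence | Neumann series, path counting |
| Gross [3], Recht [4] | $\mu nr\log^2n$ | golfing scheme |
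| Chen [5] | $\mu_0nr\log^2n$ | golfing with row and column norms |
| Ding–Chen [6] | $\mu_0nr\log(2\mu_0r)\log n$ | golfing and leave-one-out analysis |
| Hariri [7] | $\mu_0nr\log n$ | Neumann series, trace and cumulant expansions |
| Yan et al. [8] | $\mu_0nr\log n$ | U-statistics, noncommutative Rosenthal inequality |

The order $\mu_0nr\log n$ is optimal [2]. Each of these proofs shows that sampling is nearly an isometry on the tangent space at $M$. It then builds a dual certificate by a series or an iteration.

The simplest earlier proof we know is the golfing proof of Gross and Recht, which grew out of [9]. Golfing is also the method of the recent textbook [10]. Recht's version has five parts:

1. the noncommutative Bernstein inequality;
2. the near-isometry on the tangent space;
3. an entrywise estimate and a spectral norm estimate for a sampled matrix;
4. a proof that an approximate dual certificate implies uniqueness;
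5. a recursive construction of that certificate from about $\log n$ independent batches of samples.

### 1.3 What is new

The contribution is the proof. It removes parts 1, 2, 4 and 5, using instead the subgradient inequality for the nuclear norm (Lemma 2) and a one-variable convexity argument (Lemma 3). Part 3 is needed only for a single matrix of independent sparse signs, where one elementary count gives both estimates (Lemma 4). Section 2 contains the whole proof. It assumes only basic linear algebra and the inequalities of Cauchy–Schwarz, Jensen and Markov.

Theorem 1 saves a logarithm over [3, 4], and it has the optimal order when $\mu_1^2=O(\mu_0)$. We do not claim a new order of sample complexity. Like Theorem A, our bound involves $\mu_1$, while those of [5–8] do not.

The individual tools are classical:

- Ruling out descent directions directly is standard for Gaussian measurements. The survey [11] contrasts this method with the certificate method used for completion.
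- Lemma 3 combines symmetrization with the contraction principle of Ledoux and Talagrand [12], and follows the usual coordinate-by-coordinate proof.
- Talagrand [13] and Cohen and Peng [14] used contraction to sample subspaces of $\ell_1$. The first term in (2) below follows their argument.
- The second term in (2) is the Rademacher bound for the nuclear norm ball. It was used for approximate completion by Srebro and Shraibman [15] and by Foygel and Srebro [16].
- Lemma 4 is the classical moment method.

The new observation is that, once descent directions are normalized in $\ell_1$, these two terms together control all of them. This yields exact recovery in one step.

## 2. Proof of Theorem 1

We write $\|X\|$ for the spectral norm, $\|X\|_1$ and $\|X\|_\infty$ for the entrywise norms, and $X\circ Y$ for the entrywise product. Let $\langle X,Y\rangle=\operatorname{tr}X^{\mathsf T}Y$. Expanding $Y$ in its SVD gives $\langle X,Y\rangle\le\|X\|\,\|Y\|_*$. The letters $e,f$ denote positions $(i,j)$.

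Define complementary orthogonal projections on the space of matrices by
$$\mathcal QX=(I-P_U)X(I-P_V),\qquad \mathcal PX=X-\mathcal QX,$$
and put
$$\alpha=\|S\|_\infty,\qquad K=\{H:\ \|H\|_1\le1,\ \ \|\mathcal QH\|_*\le\alpha\}.$$

### 2.1 What failure implies

**Lemma 2.** *If recovery fails, then some $H\in K$ with $\|H\|_1=1$ vanishes on $\Omega$.*

*Proof.* There is an $H\ne0$ that vanishes on $\Omega$ and satisfies $\|M+H\|_*\le\|M\|_*$. Let $\mathcal QH=U'\Sigma'V'^{\mathsf T}$ be a compact SVD and put $S'=U'V'^{\mathsf T}$, with $S'=0$ if $\mathcal QH=0$. Since $U^{\mathsf T}U'=0$ and $V^{\mathsf T}V'=0$, we have $\|S+S'\|=1$. Hence
$$\|M\|_*\ge\|M+H\|_*\ge\langle S+S',M+H\rangle=\|M\|_*+\langle S,H\rangle+\|\mathcal QH\|_* ,$$
and so
$$\|\mathcal QH\|_*\le|\langle S,H\rangle|\le\alpha\|H\|_1. \tag{1}$$
Divide $H$ by $\|H\|_1$. ∎

Linear functionals are easy to bound on $K$. For every matrix $X$ and every $H\in K$,
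$$\langle X,H\rangle=\langle\mathcal PX,H\rangle+\langle X,\mathcal QH\rangle\le\|\mathcal PX\|_\infty+\alpha\|X\|. \tag{2}$$

### 2.2 Removing absolute values

Fix $p\in[0,1]$. For all positions $e$, let $\delta_e,\delta'_e$ be independent $\{0,1\}$-valued variables of mean $p$, and put $\xi_e=\delta'_e-\delta_e$. The entries of the matrix $\xi$ are independent and symmetric. They lie in $\{-1,0,1\}$ and are nonzero with probability at most $2p$.

**Lemma 3.** *For every nonempty bounded set $K$ of matrices and every convex nondecreasing $\Phi:\mathbb R\to\mathbb R$,*
$$\mathbb E\sup_{H\in K}\Phi\Big(\sum_e(p-\delta_e)|H_e|\Big)\le\mathbb E\sup_{H\in K}\Phi\Big(\sum_e\xi_eH_e\Big).$$

*Proof.* We replace the terms $(p-\delta_e)|H_e|$ by $\xi_eH_e$ one at a time, and show that no replacement decreases the expectation.

Fix $e$ and condition on the variables at all other positions. Let $g(H)$ be the sum of the other terms, whether already replaced or not. The function
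$$F(t)=\sup_{H\in K}\Phi\big(g(H)+tH_e\big)$$
is convex. Choose $s\in\{-1,1\}$ with $F(sp)\ge F(-sp)$. This choice does not depend on $\delta_e$ or $\delta_e'$. We claim that
$$\sup_{H\in K}\Phi\big(g(H)+(p-\delta_e)|H_e|\big)\le F\big(s(p-\delta_e)\big).$$
If $\delta_e=0$, the left side equals $\max(F(p),F(-p))=F(sp)$. If $\delta_e=1$, the claim follows from $(p-1)|H_e|\le s(p-1)H_e$.

Since $p-\delta_e=\mathbb E[\xi_e\mid\delta_e]$, Jensen's inequality and the symmetry of $\xi_e$ give
$$\mathbb EF\big(s(p-\delta_e)\big)\le\mathbb EF(s\xi_e)=\mathbb EF(\xi_e).$$
The right side is the conditional expectation after the replacement. ∎

### 2.3 One moment estimate

Call a vector *$\theta$-flat* if its squared Euclidean length is at most $\theta$ and its entries are at most $\theta$ in absolute value.

**Lemma 4.** *Let $A$ be a fixed $n_1\times n_2$ matrix, let $k\ge1$ be an integer, and put $B=(2pk\theta+k^2\theta^2)^k$.*

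*(a) If the entries of $A$ form a $\theta$-flat vector, then $\mathbb E\langle A,\xi\rangle^{2k}\le B$.*

*(b) If every row and column of $A$ is $\theta$-flat, then $\mathbb E\|A\circ\xi\|^{2k}\le nB$.*

*Proof.* Regard the positions $e$ as the edges of a graph. In (a) they are loops at a single vertex. In (b) the edge $(i,j)$ joins row $i$ to column $j$. In both cases the weights $A_e$ of the edges at any vertex form a $\theta$-flat vector.

Consider the sum
$$Z=\sum_{(e_1,\dots,e_{2k})}\ \prod_{t=1}^{2k}A_{e_t}\xi_{e_t}$$
over closed walks of length $2k$ from a given vertex. In (a), $Z=\langle A,\xi\rangle^{2k}$. In (b), $\|A\circ\xi\|^{2k}\le\operatorname{tr}\big[((A\circ\xi)(A\circ\xi)^{\mathsf T})^k\big]$, and this trace consists of $n_1\le n$ such sums. So it suffices to show that $\mathbb EZ\le B$.

A walk contributes zero to $\mathbb EZ$ unless it uses each edge an even number of times. In that case its $2k$ steps can be paired so that paired steps use the same edge. There are $1\cdot3\cdots(2k-1)\le k^k$ pairings. Fix one of them.

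The contribution of a walk compatible with this pairing is at most a product of $k$ factors, one for the earlier step of each pair. The factor is $2pA_e^2$ if that step uses an edge $e$ for the first time, and $A_e^2$ if $e$ was used before.

Now sum over compatible walks one step at a time. At the earlier step of a pair, the factors of the new edges at the current vertex total at most $2p\theta$. Those of the fewer than $k$ edges already used total at most $k\theta^2$. At the later step of a pair there is at most one choice. Thus each pairing contributes at most $(2p\theta+k\theta^2)^k$, and $\mathbb EZ\le B$. ∎

### 2.4 Conclusion

Set
$$\theta=\frac{2\mu r}{d},\qquad p=\frac{m}{2n_1n_2},\qquad k=\Big\lfloor\frac{p}{25\theta}\Big\rfloor=\Big\lfloor\frac{m}{100\mu nr}\Big\rfloor .$$
We may assume $k\ge1$, since otherwise the claimed bound exceeds $1$. As $k\theta\le p/25$ and $\frac2{25}+\frac1{625}<\frac1{12}$, we have $B\le(p^2/12)^k$.

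**Flatness.** Write $(\mathcal PX)_e=\sum_f\mathcal P_{ef}X_f$. Since $\mathcal P$ is an orthogonal projection, A0 gives, for $e=(i,j)$,
$$\sum_f\mathcal P_{ef}^2=\mathcal P_{ee}=1-\big(1-(P_U)_{ii}\big)\big(1-(P_V)_{jj}\big)\le(P_U)_{ii}+(P_V)_{jj}\le\theta .$$
Also $|\mathcal P_{ef}|\le\sqrt{\mathcal P_{ee}\mathcal P_{ff}}\le\theta$. So Lemma 4(a) applies to each entry of $\mathcal P\xi$.

By A1, $n\alpha^2\le\mu_1^2r/d\le\theta$ and $\alpha\le\mu_1\sqrt r/d\le\theta$. So Lemma 4(b) applies to the matrix with all entries equal to $\alpha$. Therefore
$$\mathbb E\|\mathcal P\xi\|_\infty^{2k}\le n^2B,\qquad \mathbb E(\alpha\|\xi\|)^{2k}\le nB. \tag{3}$$

**Independent sampling.** Let $q$ be the probability that recovery fails for the set $\Omega'=\{e:\delta_e=1\}$. On that event, Lemma 2 provides $H\in K$ with $\sum_e(p-\delta_e)|H_e|=p$. Apply Lemma 3 with $\Phi(t)=\max(t,0)^{2k}$, then (2), then (3):
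$$q\,p^{2k}\le\mathbb E\big(\|\mathcal P\xi\|_\infty+\alpha\|\xi\|\big)^{2k}\le2^{2k-1}(n^2+n)B\le n^2\,3^{-k}p^{2k}.$$
Thus $q\le n^23^{-k}$.

**Exactly $m$ samples.** Let $q_j$ be the failure probability for a uniformly random set of $j$ positions. Adding observations preserves recovery, so $q_j$ is nonincreasing in $j$. Given its size, $\Omega'$ is uniform. Since $\mathbb E|\Omega'|=m/2$, Markov's inequality gives $\mathbb P(|\Omega'|\le m)\ge1/2$. Hence $q\ge q_m/2$, and
$$q_m\le2n^23^{-k}\le6n^2\exp\Big(-\frac{p}{25\theta}\Big)=6n^2\exp\Big(-\frac{m}{100\mu nr}\Big).$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Supplement: the random orthogonal model

This section is not needed for Theorem A. Candès and Recht also state a version for random matrices [1, Theorem 1.1]. There $U$ and $V$ are each uniformly distributed among matrices with $r$ orthonormal columns. The claim is that $m\ge Cn^{5/4}r\log n$ gives failure probability $O(n^{-3})$, and that the exponent $6/5$ suffices when $r\le n^{1/5}$.

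Their model allows $U$ and $V$ to be dependent, and then $\mu_1$ can be large. For example, $U=V$ forces $\mu_1^2\ge r$. A weighted $\ell_1$ norm covers every kind of dependence.

**Proposition 5.** *Let $W$ be a fixed matrix with positive entries and $W_e\ge|S_e|$ for all $e$. Suppose that its rows and columns are $\theta$-flat, and that $(\mathcal P_{ef}W_f/W_e)_f$ is $\theta$-flat for each $e$. Then recovery from a uniformly random set of $m$ positions fails with probability at most $6n^2\exp(-m/(50\theta n_1n_2))$.*

*Proof.* Take $K=\{W\circ H:\|W\circ H\|_1\le1,\ \|\mathcal QH\|_*\le1\}$. Lemma 2 holds for this $K$, because in (1) we have $|\langle S,H\rangle|\le\|W\circ H\|_1$. In place of (2),
$$\langle\xi,W\circ H\rangle=\langle\mathcal P(W\circ\xi),H\rangle+\langle W\circ\xi,\mathcal QH\rangle\le\max_e\frac{|(\mathcal P(W\circ\xi))_e|}{W_e}+\|W\circ\xi\| .$$
By Lemma 4, the two terms on the right satisfy the moment bounds (3). The rest of Section 2.4 applies with $p=m/(2n_1n_2)$ and $k=\lfloor p/(25\theta)\rfloor$. ∎

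**Corollary 6.** *Let $U$ and $V$ each be uniformly distributed, with any joint law. Let $\Omega$ be a uniformly random set of $m$ positions, independent of $M$. If $m\ge10^6\,nr\log^3n$, then recovery fails with probability at most $14n^{-3}$.*

Since $\log^2n=O(n^{1/5})$, this contains both assertions of [1, Theorem 1.1].

*Proof.* Assume $n\ge2$, and put $L=20\log n$ and $\theta=8L^2r/d$. The hypothesis gives $m\ge250\,\theta n_1n_2\log n$. As $m\le n_1n_2$, it follows that $\theta\le1$.

**The projections.** We use the standard spherical cap bound [17, Lemma 2.2]: a given coordinate of a uniform unit vector in $\mathbb R^\ell$ exceeds $t$ in absolute value with probability at most $2\exp(-\ell t^2/2)$.

Each column of $U$ has an orthogonally invariant law in $\mathbb R^{n_1}$. Column $a$ of $P_U$, with its diagonal entry deleted, has an orthogonally invariant law in $\mathbb R^{n_1-1}$ and length at most $\sqrt{(P_U)_{aa}}$. A coordinate of any of these vectors exceeds $\sqrt{L/n_1}$ times the length of the vector with probability at most $2\exp(-L/4)=2n^{-5}$.

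The same holds for $V$, and there are at most $4n^2$ coordinates in all. So, outside an event of probability at most $8n^{-3}$,
$$(P_U)_{aa}\le\frac{Lr}{n_1},\qquad|(P_U)_{ai}|\le\frac{L\sqrt r}{n_1}\quad(i\ne a), \tag{4}$$
and likewise for $P_V$ with $n_2$. Condition on an $M$ with these properties.

**The weights.** Put $\gamma=L\sqrt{r/(n_1n_2)}$ and $W_e=\max(|S_e|,\gamma)$. By (4) and Cauchy–Schwarz,
$$\gamma\le W_e\le\gamma\sqrt r\le Lr/d.$$
Row $a$ of $S$ has squared length $(P_U)_{aa}$, so the rows of $W$ have squared length at most $2L^2r/n_1$. Similarly, its columns have squared length at most $2L^2r/n_2$. Thus the rows and columns of $W$ are $\theta$-flat.

For $e=(a,b)$ and $f=(i,j)\ne e$,
$$|\mathcal P_{ef}|=|(I-P_U)_{ai}|\,|(I-P_V)_{bj}| .$$
Both factors are at most $1$, and at least one is off-diagonal. Hence $|\mathcal P_{ef}|\le L\sqrt r/d$ and $|\mathcal P_{ef}|W_f/W_e\le Lr/d\le\theta$. For $f=e$ we have $\mathcal P_{ee}^2\le\mathcal P_{ee}\le2Lr/d\le\theta/4$.

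To bound the sum of squares, separate $f=e$, the rest of column $b$, the rest of row $a$, and the remaining positions. At the remaining positions, $|\mathcal P_{ef}|\le\gamma^2$. By (4),
$$
\begin{aligned}
\sum_f\frac{\mathcal P_{ef}^2W_f^2}{W_e^2}
&\le\frac\theta4+\frac1{\gamma^2}\Big(\frac{L^2r}{n_1^2}\cdot\frac{2L^2r}{n_2}+\frac{L^2r}{n_2^2}\cdot\frac{2L^2r}{n_1}+\gamma^4\cdot2L^2r\Big)\\
&=\frac\theta4+\frac{2L^2r}{n_1}+\frac{2L^2r}{n_2}+\frac{2L^4r^2}{n_1n_2}
\ \le\ \frac{3\theta}4+\frac{\theta^2}{32}\ \le\ \theta .
\end{aligned}
$$
Proposition 5 now bounds the conditional failure probability by $6n^{-3}$. Adding $8n^{-3}$ completes the proof. ∎
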